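\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Tight Bounds for Submodular Linear Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Minimum Linear Ordering Problem asks for an ordering of $n$ elements whose prefixes have the smallest total value under a given set function.
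Abboud and Schwartz recently showed that for non-negative submodular functions, the best ratio achievable with polynomially many value queries is $\Theta(\sqrt{n/\ln n})$.
We give a short, self-contained proof of both bounds:
$(1)$ the algorithm recurses on cuts that may be arbitrarily unbalanced, is analyzed by one induction, and, unlike the original, is deterministic; and
$(2)$ the hardness follows in a few lines once the hard function is written as a Hamming distance to a hidden chain.
Beyond elementary facts, we use only submodular function minimization and Hoeffding's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of the Minimum Linear Ordering Problem (MLOP) consists of a set $N$ with $n\ge 2$ elements and a function $f\colon 2^N\to\mathbb{R}_{\ge0}$.
For an ordering $\pi\colon N\to\{1,\ldots,n\}$, write $N_{\pi,i}\triangleq\{u\in N\colon \pi(u)\le i\}$ for its prefix of length $i$.
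The task is to minimize
\[
\val(\pi)\triangleq\sum_{i=1}^{n-1}f(N_{\pi,i}),
\]
and we call the minimum $\OPT$.
This paper concerns functions that are submodular, meaning that $f(S\cap T)+f(S\cup T)\le f(S)+f(T)$ for all $S,T\subseteq N$.
For instance, the cut function of a graph gives Minimum Linear Arrangement.

Iwata, Tetali and Tripathi~\cite{ITT12} formulated MLOP.
They obtained a $2$-approximation for monotone submodular functions and ruled out ratios below $2$ for symmetric ones.
Katzelnick and Schwartz~\cite{KS23} obtained the ratio $O(\sqrt{n/\ln n})$ for symmetric submodular functions.
The general case was settled by Abboud and Schwartz~\cite{AS26}, who proved that $\Theta(\sqrt{n/\ln n})$ is the right answer.

Theirs is the only proof we know of.
Its upper bound rests on the randomized balanced cut algorithm of Svitkina and Fleischer~\cite{SF11}, in a strengthened form that requires redoing the analysis of that algorithm.
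Our aim is a proof that is short even with all such ingredients included.

\paragraph*{Value-Oracle Model.}
An algorithm learns about $f$ only by submitting sets $S\subseteq N$ and receiving the numbers $f(S)$.
Each query and each arithmetic operation takes one unit of time.

\subsection{Our Result}\label{sec:results}
We reprove both theorems of~\cite{AS26}, each in a slightly stronger form.
The first is the upper bound, for which randomness turns out to be unnecessary.

\begin{theorem}\label{thm:upper}
For non-negative submodular $f$, an ordering $\pi$ with
\[
\val(\pi)\le O\!\left(\sqrt{n/\ln n}\right)\cdot\OPT
\]
can be computed deterministically in polynomial time.
\end{theorem}

The second is the lower bound, which we state for any number of queries.

\begin{theorem}\label{thm:lower}
Let $q\ge n\ge2$, and consider a possibly randomized algorithm that makes at most $q$ queries on instances of size $n$.
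There is a non-negative submodular function on $n$ elements, with $\OPT>0$, on which the output has value at least
\[
\frac1{12}\sqrt{n/\ln q}\cdot\OPT
\]
with probability at least $1-1/n$.
In particular, polynomially many queries do not suffice for an $o(\sqrt{n/\ln n})$-approximation, either in expectation or with constant probability.
\end{theorem}

\subsection{Our Techniques}\label{sec:techniques}
\paragraph*{Algorithmic Approach.}
We keep the central idea of~\cite{AS26}: a set $A$ is split by a \emph{global} cut $S\subseteq N$, and prefixes of the output are bounded through unions and intersections of such cuts.
In~\cite{AS26} the cut has to be balanced on $A$.
It is assembled by repeatedly peeling off approximate sparsest cuts.
Each of these is found by sampling and by guessing its value, and is analyzed through a lower bound on binomial probabilities and a conditional Markov argument.
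The ordering is then analyzed by expressing each prefix as a read-once formula and summing over the layers of the recursion tree.

We drop the balance requirement.
Our cut minimizes $f(S)/w(S)$, where $w$ ranges over an explicit list of signed weight functions on $A$.
Two observations make this work.
\begin{enumerate}
\item The cut can be compared directly with the optimal ordering.
The sum of $w$ over the optimal prefixes is an inner product with the vector of ranks, so we only need one member of the list to correlate with this one vector.
A fourth moment computation provides it.
No optimal balanced cut or sparsest cut enters the argument.
\item The resulting bound on $f(S)$ is proportional to the size $a$ of the smaller side, and both recursive calls have at most $|A|-a$ elements.
Hence a concave potential pays for every split, however uneven.
To run the induction we measure a subset of $A$ by its cheapest extension to $N$, which also replaces the read-once formulas.
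\end{enumerate}

\paragraph*{Hardness Approach.}
The hard instance is that of~\cite{AS26}, up to scaling.
We observe that it is the Hamming distance to a hidden chain, with a penalty on the interior sets of the chain.
In this form non-negativity is evident, submodularity is checked one element at a time, and indistinguishability reduces to computing an expected distance.
This removes the induction based on Lov\'asz's criterion for minima of submodular functions~\cite{Lov83}, as well as the reduction to sets of size $n/2$.

\subsection{Related Work}\label{sec:related}
Ordering by recursive balanced cuts originates with Bhatt and Leighton~\cite{BL84} and Leighton and Rao~\cite{LR99}.
Recursing on unbalanced cuts and charging to the smaller side is familiar from hierarchical clustering; see Dasgupta~\cite{Das16} and Charikar and Chatziafratis~\cite{CC17}.
Our induction follows that pattern.
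Charging disjoint sets to distinct prefixes of an optimal ordering is taken from~\cite{AS26}.

Our signed weights are, up to a factor of $2$, those used by Svitkina and Fleischer~\cite{SF11} for submodular sparsest cut, with the signs enumerated instead of sampled.
The list of signs comes from polynomial optimization.
There, Khot and Naor~\cite{KN08} used random signs to obtain a ratio of $O(\sqrt{n/\ln n})$, and Hsieh, Kothari, Pesenti and Trevisan~\cite{HKPT24} replaced them by an explicit family.
The union bound over queries in our hardness proof is the standard one, as presented in~\cite{SF11}.

\paragraph*{Paper Organization.}
Section~\ref{sec:prelim} collects known tools.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:algorithm} and Theorem~\ref{thm:lower} in Section~\ref{sec:hardness}.

\section{Preliminaries}\label{sec:prelim}
For a function $w$ on elements we write $w(S)\triangleq\sum_{u\in S}w(u)$.
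We use two published results without proof.
\begin{itemize}
\item A minimizer of a real-valued submodular function, given by a value oracle, can be found deterministically in strongly polynomial time~\cite{IFF01,Sch00}.
\item Hoeffding's inequality~\cite{Hoe63}: if $Y$ is the sum of $i\ge1$ numbers drawn without replacement from a finite list of numbers in $[-1,1]$, then $\Pr[Y\le\E Y-\delta]\le e^{-\delta^2/(2i)}$ for every $\delta>0$.
\end{itemize}
The next two lemmas are also known.
We prove them so that the whole argument is on the page.

\paragraph*{Ratio Minimization.}
The first is the Newton--Dinkelbach method~\cite{Din67}; see~\cite{GGJ17} for a stronger statement.

\begin{lemma}\label{lem:ratio}
Let $f$ be non-negative and submodular, and let $w\colon N\to\mathbb{Z}$ satisfy $M\triangleq\max_S w(S)>0$.
Then $f(S)/w(S)$ can be minimized over the sets with $w(S)>0$ using at most $M+1$ submodular minimizations.
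\end{lemma}
\begin{proof}
Start with $S_0=\{u\colon w(u)>0\}$.
Given $S_i$, put $\lambda_i=f(S_i)/w(S_i)$ and minimize $f-\lambda_iw$.
If the minimum is non-negative, then $S_i$ is optimal.
Otherwise call the minimizer $S_{i+1}$; as $f\ge0$, it has $w(S_{i+1})>0$ and $\lambda_{i+1}<\lambda_i$.
For $i\ge1$, passing from $S_i$ to $S_{i+1}$ strictly decreases $f-\lambda_iw$ and does not decrease $f-\lambda_{i-1}w$.
So it strictly decreases their difference $(\lambda_{i-1}-\lambda_i)w$.
Thus $w(S_1)>w(S_2)>\cdots$, and all these numbers lie in $\{1,\ldots,M\}$.
\end{proof}

\paragraph*{Sign Vectors.}
Up to constants, the second lemma is due to Hsieh, Kothari, Pesenti and Trevisan~\cite{HKPT24}, and the proof below is a variant of their construction.
It uses Joffe's four-wise independent variables~\cite{Jof74} and Berger's fourth moment method~\cite{Ber97}.

\begin{lemma}\label{lem:signs}
Given a set $A$ of size $k\ge2$ and an integer $t\ge1$, one can list in time $2^t\operatorname{poly}(k)$ a family $\cH_A\subseteq\{-1,1\}^A$ such that for every $x\in\mathbb{R}^A$,
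\[
\max_{\sigma\in\cH_A}\langle\sigma,x\rangle\ge\frac{\|x\|_1}{\sqrt{3\lceil k/t\rceil}}.
\]
\end{lemma}
\begin{proof}
Identify $A$ with a subset of a field $\mathbb{F}$ whose size is a power of two in $[k,2k)$, and let $\chi\colon\mathbb{F}\to\{-1,1\}$ take each value equally often.
Each of the $|\mathbb{F}|^4$ polynomials $p$ of degree at most $3$ gives a sign vector $\xi_p(u)\triangleq\chi(p(u))$.
By interpolation, for a uniformly random $p$ any four or fewer coordinates of $\xi_p$ are independent and uniform.
Partition $A$ into at most $t$ blocks of size at most $m\triangleq\lceil k/t\rceil$.
Let $\cH_A$ contain every vector obtained from some $\xi_p$ by negating it on some of the blocks.

For a block $B$, let $x_B$ be the restriction of $x$ to $B$ and let $Y_B\triangleq\sum_{u\in B}\xi_p(u)x(u)$.
Expanding gives $\E Y_B^2=\|x_B\|_2^2$ and $\E Y_B^4\le3\|x_B\|_2^4$.
H\"older's inequality, in the form $(\E Y_B^2)^3\le(\E|Y_B|)^2\,\E Y_B^4$, and Cauchy--Schwarz now yield
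\[
\E|Y_B|\ge\|x_B\|_2/\sqrt3\ge\|x_B\|_1/\sqrt{3m}.
\]
Hence some $p$ has $\sum_B|Y_B|\ge\|x\|_1/\sqrt{3m}$.
Negate this $\xi_p$ on the blocks with $Y_B<0$.
\end{proof}

\section{\texorpdfstring{$O(\sqrt{n/\ln n})$}{O(sqrt(n/ln n))}-Approximation Algorithm}\label{sec:algorithm}
Set $t\triangleq\lceil\log_2n\rceil$, so that the families $\cH_A$ have polynomial size.
Given $A\subseteq N$ and $\sigma\in\cH_A$, define $w_\sigma(u)\triangleq\sum_{v\in A}(\sigma(u)-\sigma(v))$ for $u\in A$, and $w_\sigma(u)\triangleq0$ for $u\notin A$.
Pairs inside $A\cap S$ cancel in $w_\sigma(S)$, so for every $S\subseteq N$,
\begin{equation}\label{eq:weight}
w_\sigma(S)=\sum_{u\in A\cap S}\ \sum_{v\in A\setminus S}\bigl(\sigma(u)-\sigma(v)\bigr)\le2\,|A\cap S|\,|A\setminus S|.
\end{equation}
The output is the ordering returned by Algorithm~\ref{alg:main} on $A=N$.

\begin{algorithm}[ht]
\caption{$\textsc{Order}(A)$}\label{alg:main}
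\begin{algorithmic}[1]
\State \textbf{if} $|A|=1$ \textbf{then return} $A$
\State among all $\sigma\in\cH_A$ and $S\subseteq N$ with $w_\sigma(S)>0$, find a pair minimizing $f(S)/w_\sigma(S)$\label{line:cut}
\State \Return $\textsc{Order}(A\cap S)$ followed by $\textsc{Order}(A\setminus S)$
\end{algorithmic}
\end{algorithm}

Line~\ref{line:cut} is feasible because $\cH_A$ contains a non-constant $\sigma$, for which $S=\sigma^{-1}(1)$ has positive weight.
It takes polynomial time: apply Lemma~\ref{lem:ratio} to each non-constant $\sigma\in\cH_A$, noting that $M\le n^2$ by~\eqref{eq:weight}.
Also by~\eqref{eq:weight}, both $A\cap S$ and $A\setminus S$ are non-empty, so the line is executed $n-1$ times in all.

\paragraph*{Analysis Notations.}
Fix an optimal ordering, and let $P_u$ be its prefix ending at $u$.
Put $c(u)\triangleq f(P_u)$, except that $c(u)\triangleq0$ for the last element.
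Then $c(N)=\OPT$.
For $X\subseteq A$, let
\[
f_A(X)\triangleq\min\{f(Z)\colon Z\subseteq N,\ Z\cap A=X\},
\]
and let $\cost(A)$ be the sum of $f_A(X)$ over the $|A|-1$ non-empty proper prefixes $X$ of $\textsc{Order}(A)$.
Since $f_N=f$, the value of the output is $\cost(N)$.

\paragraph*{Analysis Overview.}
Consider a call on a set $A$ of size $k\ge2$ that selects the pair $(\sigma,S)$.
Write $L\triangleq A\cap S$, $R\triangleq A\setminus S$ and $a\triangleq\min\{|L|,|R|\}$.
One lemma says that the split adds at most $k\,f(S)$ to the cost, and the other charges this amount to the optimum.

\begin{lemma}\label{lem:merge}
$\cost(A)\le k\,f(S)+\cost(L)+\cost(R)$.
\end{lemma}

\begin{lemma}\label{lem:cut}
$k\,f(S)\le18\sqrt{\lceil k/t\rceil}\cdot\dfrac ak\cdot c(A)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function $\beta(z)\triangleq36\sqrt{z/t}+18\ln z$ is non-negative, increasing and concave for $z\ge1$, and
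\[
k\,\beta'(k)=18\bigl(\sqrt{k/t}+1\bigr)\ge18\sqrt{\lceil k/t\rceil}.
\]
We show by induction on $k=|A|$ that $\cost(A)\le\beta(k)\,c(A)$ in every call.
Singletons have cost $0$.
For $k\ge2$, both $L$ and $R$ have at most $k-a$ elements, so the two lemmas and the induction hypothesis give
\[
\cost(A)\le a\,\beta'(k)\,c(A)+\beta(k-a)\bigl(c(L)+c(R)\bigr)\le\beta(k)\,c(A).
\]
The last step uses $c(L)+c(R)=c(A)$ and concavity.
For $A=N$ we obtain the ratio $\beta(n)=O(\sqrt{n/\ln n})$.
\end{proof}

\paragraph*{Proving Lemma~\ref{lem:merge}.}
As $f$ is non-negative and submodular, both $f(S\cap Z)$ and $f(S\cup Z)$ are at most $f(S)+f(Z)$ for every $Z\subseteq N$.

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
The $k-1$ prefixes counted in $\cost(A)$ are of three kinds.
\begin{itemize}
\item A prefix $X$ counted in $\cost(L)$.
If $Z\cap L=X$ then $(S\cap Z)\cap A=X$, so $f_A(X)\le f(S)+f_L(X)$.
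\item The set $L=S\cap A$, for which $f_A(L)\le f(S)$.
\item A set $L\cup X$ with $X$ counted in $\cost(R)$.
If $Z\cap R=X$ then $(S\cup Z)\cap A=L\cup X$, so $f_A(L\cup X)\le f(S)+f_R(X)$.
\end{itemize}
Adding these inequalities proves the lemma.
\end{proof}

\paragraph*{Proving Lemma~\ref{lem:cut}.}
Every prefix of the optimal ordering is a candidate in line~\ref{line:cut}, provided its weight is positive.
We compare $S$ with all of them at once.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\lambda\triangleq f(S)/w_\sigma(S)\ge0$.
Then $f(Z)\ge\lambda\,w_\tau(Z)$ for all $\tau\in\cH_A$ and $Z\subseteq N$: by minimality if $w_\tau(Z)>0$, and by non-negativity otherwise.
List $A$ as $u_1,\ldots,u_k$ in the optimal order, and put $x(u_i)\triangleq\frac{k+1}2-i$.
For $i<\ell$, exactly $\ell-i$ of the sets $P_{u_1},\ldots,P_{u_{k-1}}$ contain $u_i$ but not $u_\ell$.
So by~\eqref{eq:weight}, every $\tau\in\cH_A$ satisfies
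\[
c(A)\ge\sum_{j=1}^{k-1}f(P_{u_j})
\ge\lambda\sum_{j=1}^{k-1}w_\tau(P_{u_j})
=\lambda\sum_{i<\ell}(\ell-i)\bigl(\tau(u_i)-\tau(u_\ell)\bigr)
=\lambda k\,\langle\tau,x\rangle,
\]
where the last equality holds because the coefficient of $\tau(u_i)$ is $\sum_{\ell=1}^k(\ell-i)=k\,x(u_i)$.
Since $\|x\|_1=\lfloor k^2/4\rfloor\ge k^2/5$, choosing $\tau$ by Lemma~\ref{lem:signs} gives
\[
\lambda\le5\sqrt{3\lceil k/t\rceil}\cdot c(A)/k^3.
\]
Finally, $k\,f(S)=k\lambda\,w_\sigma(S)\le2\lambda ak^2$ by~\eqref{eq:weight}, and $10\sqrt3<18$.
\end{proof}

\begin{remark*}
The analysis applies to every $t\ge1$, and gives the ratio $O(\sqrt{n/t}+\ln n)$ in time $2^t\operatorname{poly}(n)$.
Together with Theorem~\ref{thm:lower}, this shows that the best ratio with $q$ queries is $\Theta(\sqrt{n/\ln q})$ whenever $n^C\le q\le2^{n/\ln^2n}$, for a suitable constant $C$.
We have not tried to optimize the polynomial.
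\end{remark*}

\section{Tight Information-Theoretic Hardness}\label{sec:hardness}
Let $\delta\triangleq3\sqrt{n\ln q}$, and set $\delta_0=\delta_n=0$ and $\delta_i=\delta$ for $0<i<n$.
For a uniformly random ordering $\pi$ of $N$, define
\[
f_1(S)\triangleq\min\{|S|,\,n-|S|\},
\qquad
f_2(S)\triangleq\min_{0\le i\le n}\bigl\{\delta_i+|S\sd N_{\pi,i}|\bigr\},
\]
where $\sd$ is symmetric difference.
After rescaling, these are the two functions of~\cite{AS26}.
Note that $f_1$ is what remains of $f_2$ when only the terms $i=0$ and $i=n$ are kept.
The following lemma therefore shows that both are legal instances.
It is a special case of the principle that partial minimization preserves submodularity~\cite{Top78}.

\begin{lemma}\label{lem:chain}
If $C_0\subseteq\cdots\subseteq C_r\subseteq N$ and $\alpha_0,\ldots,\alpha_r\ge0$, then $g(S)\triangleq\min_i\{\alpha_i+|S\sd C_i|\}$ is non-negative and submodular.
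\end{lemma}
\begin{proof}
Non-negativity is clear.
Let the minima defining $g(S)$ and $g(T)$ be attained at $i$ and $j$, where $i\le j$ without loss of generality.
Using $i$ for $S\cap T$ and $j$ for $S\cup T$, it suffices to show that
\[
|(S\cap T)\sd C_i|+|(S\cup T)\sd C_j|\le|S\sd C_i|+|T\sd C_j|.
\]
An element outside $S\setminus T$ contributes equally to both sides.
An element $u\in S\setminus T$ contributes $\mathbf{1}[u\in C_i]+\mathbf{1}[u\notin C_j]\le1$ to the left and $\mathbf{1}[u\notin C_i]+\mathbf{1}[u\in C_j]\ge1$ to the right, since $C_i\subseteq C_j$.
\end{proof}

Next we show that a fixed query is unlikely to tell the two functions apart.

\begin{lemma}\label{lem:hidden}
Every $S\subseteq N$ satisfies $\Pr_\pi[f_2(S)\ne f_1(S)]\le n\,q^{-9/2}$.
\end{lemma}
\begin{proof}
Let $D_i\triangleq|S\sd N_{\pi,i}|$.
The two values differ only if $D_i<f_1(S)-\delta$ for some $0<i<n$.
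Each element lies in $N_{\pi,i}$ with probability $i/n$, so
\[
\E D_i=\Bigl(1-\frac in\Bigr)|S|+\frac in\,(n-|S|)\ge f_1(S).
\]
Label the elements of $S$ by $-1$ and all others by $+1$.
Then $D_i-|S|$ is the sum of the labels in $N_{\pi,i}$, which is a sample of size $i$ without replacement.
Hoeffding's inequality gives $\Pr[D_i<f_1(S)-\delta]\le e^{-\delta^2/(2n)}=q^{-9/2}$, and a union bound over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the random choices of the algorithm and run it on $f_1$.
Its queries and the non-empty prefixes of its output form a collection of at most $q+n\le2q$ sets that does not depend on $\pi$.
By Lemma~\ref{lem:hidden}, $f_2$ agrees with $f_1$ on all of them, except with probability at most $2qn\,q^{-9/2}\le1/n$.
When it does, the run on $f_2$ returns the same ordering, and the value of this ordering under $f_2$ is
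\[
\sum_{i=1}^{n-1}\min\{i,n-i\}=\lfloor n^2/4\rfloor\ge n(n-1)/4.
\]
On the other hand, $f_2(N_{\pi,i})\le\delta$ for all $i$, and $f_2$ is positive except at $\varnothing$ and $N$.
So the optimum for $f_2$ satisfies $0<\OPT\le(n-1)\delta$, and the ratio is at least $n/(4\delta)=\frac1{12}\sqrt{n/\ln q}$.

This happens with probability at least $1-1/n$ over $\pi$ and the random choices of the algorithm together.
By averaging, it happens with at least that probability for some fixed $\pi$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS26}
E.~Abboud and R.~Schwartz.
Tight algorithm and hardness for submodular linear ordering.
In \emph{ICALP}, LIPIcs 374, Article 4, 2026. arXiv:2606.20202.

\bibitem{Ber97}
B.~Berger.
The fourth moment method.
\emph{SIAM Journal on Computing}, 26, 1997.

\bibitem{BL84}
S.~N. Bhatt and F.~T. Leighton.
A framework for solving VLSI graph layout problems.
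\emph{Journal of Computer and System Sciences}, 28, 1984.

\bibitem{CC17}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In \emph{SODA}, 2017. arXiv:1609.09548.

\bibitem{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016. arXiv:1510.05043.

\bibitem{Din67}
W.~Dinkelbach.
On nonlinear fractional programming.
\emph{Management Science}, 13, 1967.

\bibitem{GGJ17}
M.~X. Goemans, S.~Gupta and P.~Jaillet.
Discrete Newton's algorithm for parametric submodular function minimization.
In \emph{IPCO}, 2017.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem{HKPT24}
J.-T. Hsieh, P.~K. Kothari, L.~Pesenti and L.~Trevisan.
New SDP roundings and certifiable approximation for cubic optimization.
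In \emph{SODA}, 2024. arXiv:2310.00393.

\bibitem{IFF01}
S.~Iwata, L.~Fleischer and S.~Fujishige.
A combinatorial strongly polynomial algorithm for minimizing submodular functions.
\emph{Journal of the ACM}, 48, 2001.

\bibitem{ITT12}
S.~Iwata, P.~Tetali and P.~Tripathi.
Approximating minimum linear ordering problems.
In \emph{APPROX}, 2012.

\bibitem{Jof74}
A.~Joffe.
On a set of almost deterministic $k$-independent random variables.
\emph{Annals of Probability}, 2, 1974.

\bibitem{KS23}
D.~Katzelnick and R.~Schwartz.
A simple algorithm for submodular minimum linear ordering.
In \emph{SOSA}, 2023.

\bibitem{KN08}
S.~Khot and A.~Naor.
Linear equations modulo 2 and the $L_1$ diameter of convex bodies.
\emph{SIAM Journal on Computing}, 38, 2008.

\bibitem{LR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
\emph{Journal of the ACM}, 46, 1999.

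\bibitem{Lov83}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{Sch00}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80, 2000.

\bibitem{SF11}
Z.~Svitkina and L.~Fleischer.
Submodular approximation: sampling-based algorithms and lower bounds.
\emph{SIAM Journal on Computing}, 40, 2011. arXiv:0805.1071.

\bibitem{Top78}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
\emph{Operations Research}, 26, 1978.

\end{thebibliography}

\end{document}
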